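\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{question}[theo]{Question}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{notata}{Notation and conventions}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Fp{\mathbb{F}_p}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\pt{\mathrm{pt}}
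\newcommand\Cat{\mathrm{Cat}^{\mathrm{perf}}}
\DeclareMathOperator\K{K}
\DeclareMathOperator\Perf{Perf}
\DeclareMathOperator\Or{Or}
\DeclareMathOperator\Mot{Mot}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Loc{Loc}
\DeclareMathOperator\thick{thick}
\DeclareMathOperator\Cone{Cone}
\DeclareMathOperator\gr{gr}

\begin{document}

\title{The Farrell--Jones conjecture from $\K_0$ of rings\\ to K-theory of dg categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a group. We prove that every shift of the equivariant K-theory of a dg category with $G$-action is a retract of the equivariant K-theory of an ordinary ring with $G$-action. It follows that the K-theoretic Farrell--Jones conjecture for $G$ with coefficients in additive categories is equivalent to the conjecture with coefficients in dg categories, and to the conjecture for all finitary localizing invariants of dg categories. Moreover, all of these hold as soon as the assembly map is surjective on $\K_0$ for all rings with $G$-action.
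\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Farrell and Jones formulated their isomorphism conjecture in \cite{FJ}. In the form given to it by Davis and L\"uck \cite{DL}, it predicts that the assembly map
$$H_n^G(E_{\mathcal{VC}}G;\K_R)\to \K_n(R[G])$$
is bijective for all $n\in\Z$, where $\mathcal{VC}$ is the family of virtually cyclic subgroups of $G$. Bartels and Reich \cite{BR} replaced the ring $R$ by an additive category with $G$-action. Their version includes skew group rings $R\rtimes G$ and passes to subgroups, and it has become the standard one.

Many categories on which groups act are not categories of complexes over an additive category. Examples are the derived categories of most projective varieties and all non-zero periodic categories. For this reason the conjecture has been enlarged further. Balmer and Tabuada \cite{BT} introduced dg categories as coefficients in order to treat many invariants at once. Bunke, Kasprowski and Winges \cite{BKW} allowed coefficients in $\infty$-categories and replaced K-theory by a finitary localizing invariant (see also \cite{Re}). They proved their version for a large class of groups by carrying out the geometric arguments in the new setting. Efimov \cite[Proposition 6.3]{Ef} showed that the K-theoretic conjecture for all stable $\infty$-categories with $G$-action is equivalent to a statement about equivariant localizing motives. None of these results takes the classical conjecture as its hypothesis.

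There is a similar gap between lower and higher K-theory. For CAT(0)-groups, Bartels and L\"uck \cite{BL} proved that the assembly map is bijective in degrees $n\le 0$ and surjective in degree $1$. Wegner \cite{We} obtained the remaining degrees later, using a stronger geometric input. Suspension of rings shows that the conjecture with coefficients in one degree implies it in all smaller degrees, but it says nothing about larger ones.

So there are two problems. Is the conjecture with dg coefficients stronger than the classical one? Is the conjecture in higher degrees stronger than the one in degree zero? As far as we know, both have been open. The first cannot be reduced to a formal property of localizing invariants, because by \cite{Ef} the motives of rings, and even of connective ring spectra, do not generate the motive of the dg category $D^b(\Q[x]/x^2)$.

We show that the answer to both questions is no, for every group and every family of subgroups. If the assembly map is surjective on $\K_0$ for all rings with $G$-action, then it is an equivalence for all dg categories with $G$-action and all their finitary localizing invariants (Theorem \ref{main}). This is deduced from an unconditional statement: as a functor on the orbit category, every shift of the K-theory of a dg category with $G$-action is a retract of the K-theory of a ring with $G$-action (Theorem \ref{real}). The latter also applies to questions of injectivity.

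The ring is built in two steps. First we present the given dg category as a quotient of a directed category, in such a way that the kernel has generators whose morphism complexes have no homology in positive degrees. Then we kill the negative homology of these complexes by freely attaching cells. The result is generated by the heart of a weight structure in the sense of Bondarko \cite{Bo}, and this heart is an ordinary additive category. The main point is that the cells do not change K-theory. The effect of one cell is measured by a category which is regular, however singular the ambient category may be. So the argument applies to the crossed products with all subgroups of $G$ simultaneously.

All our categories are linear over $\Z$. We do not settle the corresponding problem for arbitrary stable $\infty$-categories (see Question \ref{sphere}).

Sections \ref{s1} and \ref{s2} fix the language and collect the known results that we need. Cell attachments are studied in section \ref{s3}. The realization theorem is proved in section \ref{s4}, and section \ref{s5} applies it to assembly maps.

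\section{Reminder on graded dg categories and assembly maps}\label{s1}

\begin{notata}\leavevmode
\begin{itemize}
\item $G$ is a discrete group with unit $e$, and $\Or(G)$ is the category of $G$-sets of the form $G/H$.
\item Complexes are graded homologically, and $[1]$ raises degrees by one.
\item Dg categories are small and $\Z$-linear. A dg category is called \emph{ordinary} if its morphism complexes are concentrated in degree $0$. We adjoin a zero object to a dg category without comment when it is needed.
\item $D(\cC)$ is the derived $\infty$-category of right $\cC$-modules, $\Perf(\cC)$ is its subcategory of compact objects, and $h_x=\cC(-,x)$. For modules, $\Hom$ and $\End$ denote derived morphism complexes.
\item $\thick(\cS)$ and $\Loc(\cS)$ are the thick and the localizing subcategories generated by a set of objects $\cS$.
\item $\K$ is nonconnective K-theory, and $\K(\cC)$ means $\K(\Perf(\cC))$.
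\item For a commutative ring $k$ we denote by $\Cat_k$ the $\infty$-category of small idempotent complete $k$-linear stable $\infty$-categories.
\end{itemize}
\end{notata}

\subsection{Graded dg categories}

It will be more convenient to work with gradings than with actions.

\begin{defi}
A \emph{$G$-graded dg category} is a dg category $\cA$ with decompositions into subcomplexes $\cA(x,y)=\bigoplus_{g\in G}\cA_g(x,y)$ such that $\cA_g\circ\cA_{g'}\subset\cA_{gg'}$ and the identities lie in $\cA_e$. Elements of $\cA_g(x,y)$ are called homogeneous of $G$-degree $g$.

For a $G$-set $T$ let $\cA\#T$ be the dg category whose objects are the pairs $(x,t)$ with $x\in\cA$ and $t\in T$, and whose morphisms are
$$(\cA\#T)((x,t),(y,t'))=\bigoplus_{g:\ gt=t'}\cA_g(x,y).$$
We put $\K_\cA(T)=\K(\cA\#T)$ and regard $\K_\cA$ as a functor from $\Or(G)$ to spectra.
\end{defi}

The construction is strictly functorial in $\cA$ and in $T$. The category $\cA\#T$ is again $G$-graded, and we have $\cA\#\pt=\cA$ and $(\cA\#I)\#T=\cA\#(I\times T)$.

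One can formally adjoin to $\cA$ finite sums, shifts, and cones of closed morphisms of $G$-degree $e$. The result is a $G$-graded dg category. This does not change $\Perf(\cA\#T)$, so it does not change $\K_\cA$. Neither does adjoining retracts given by morphisms of $G$-degree $e$, or replacing $\cA$ by a graded quasi-equivalent category.

\begin{rema}\label{actions}
We recall how actions fit into this language.

1. Let $G$ act strictly on a dg category $\cC$. The crossed product $\cC\rtimes G$ is the $G$-graded dg category with the same objects, with $(\cC\rtimes G)_g(u,v)=\cC(gu,v)$, and in which the composite of $f$ with $f'\in(\cC\rtimes G)_{g'}$ is $f'\circ g'(f)$. The category $(\cC\rtimes G)\#G/H$ is equivalent to $\cC\rtimes H$. If $\cC$ is an additive category, then $\K_{\cC\rtimes G}$ is the functor used in \cite{BR}. If $\cC$ is a ring $R$, then its value at $G/H$ is the K-theory of the skew group ring $R\rtimes H$.

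2. To a functor $C:BG\to\Cat_\Z$ one associates in \cite{BKW} its left Kan extension $C_G:\Or(G)\to\Cat_\Z$, which sends $G/H$ to the homotopy orbits $C_{hH}$. The $\infty$-category $\Cat_\Z$ is presented by the combinatorial Morita model structure on dg categories \cite{Co}. Hence $C$ comes from a strict action on some dg category $\cC$ \cite[1.3.4.25]{HA}. The functor $(u,t)\mapsto t^{-1}u$ is an equivariant equivalence $(\cC\rtimes G)\#G\to\cC$, so there is a natural functor $C_G(T)\to\Perf((\cC\rtimes G)\#T)$. It is an equivalence: for $T=G/H$ both sides are generated by the objects of $\cC$, and on both sides the morphisms from $u$ to $v$ are $\bigoplus_{h\in H}\cC(hu,v)$. Thus $\K\circ\, C_G\simeq\K_{\cC\rtimes G}$.

3. Conversely, let $\cA$ be $G$-graded. Then $G$ acts on $\cC=\cA\#G$ by $g(x,t)=(x,tg^{-1})$. The objects $(x,e)$ span a copy of $\cA$ in $\cC\rtimes G$, and every object of $\cC\rtimes G$ admits a homogeneous isomorphism to one of them. So $\cA\#T\to(\cC\rtimes G)\#T$ is an equivalence for all $T$, and $\K_\cA\simeq\K_{\cC\rtimes G}$.
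\end{rema}

\subsection{Assembly maps}

A functor $F$ from $\Or(G)$ to a cocomplete $\infty$-category extends uniquely to a colimit-preserving functor on $G$-spaces, which we also denote by $F$. For $F=\K_\cA$ its value on a $G$-set $T$ is still $\K(\cA\#T)$.

Let $\cF$ be a family of subgroups of $G$, that is, a non-empty set of subgroups closed under conjugation and under passing to subgroups. Its classifying space $E_\cF G$ is a $G$-CW-complex whose $H$-fixed points are contractible for $H\in\cF$ and empty for all other $H$.

\begin{defi}
The \emph{$\cF$-assembly map} of $F$ is the map $F(E_\cF G)\to F(\pt)$.
\end{defi}

The Farrell--Jones conjecture with coefficients \cite{BR} says that the $\mathcal{VC}$-assembly map of $\K_{\cC\rtimes G}$ is an equivalence for every additive category $\cC$ with $G$-action.

\section{Reminder on localization and d\'evissage}\label{s2}

A sequence $A\to B\to C$ in $\Cat_k$ is \emph{exact} if $A\to B$ is fully faithful and $C$ is the idempotent completion of $B/A$. A \emph{finitary localizing invariant} is a functor from $\Cat_k$ to a presentable stable $\infty$-category that sends exact sequences to cofiber sequences and preserves filtered colimits. K-theory is such an invariant \cite{BGT}. In particular, it is additive with respect to semiorthogonal decompositions and to cofiber sequences of exact functors.

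\begin{lem}\label{directed}
Suppose that the objects of a dg category $\cC$ are partitioned into full subcategories $\cC_n$, $n\in\Z$, and that there are no non-zero morphisms from $\cC_n$ to $\cC_m$ for $m<n$. Then $\bigoplus_n\K(\cC_n)\to\K(\cC)$ is an equivalence.
\end{lem}
\begin{proof}
If only finitely many $\cC_n$ are non-empty, then the $\Perf(\cC_n)$ form a semiorthogonal decomposition of $\Perf(\cC)$. The general case is a filtered colimit of these.
\end{proof}

All our exact sequences come from the following form of the Thomason--Neeman theorem.

\begin{lem}\label{loc}
Let $\pi:\cE\to\cC$ be a dg functor which is surjective on objects, and let $\pi_!$ and $\pi^*$ be the induction and restriction functors between the derived categories. Let $\cS\subset\Perf(\cE)$ be a set of objects annihilated by $\pi_!$. Assume that for every $x\in\cE$ the cone of $h_x\to\pi^*h_{\pi x}$ belongs to $\Loc(\cS)$. Then the sequence
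$$\thick(\cS)\to\Perf(\cE)\to\Perf(\cC)$$
is exact.
\end{lem}
\begin{proof}
Both $\pi_!$ and $\pi^*$ preserve colimits. So the cone of the unit $M\to\pi^*\pi_!M$ lies in $\Loc(\cS)$ for every $M$. It follows that the kernel of $\pi_!$ is $\Loc(\cS)$ and that $\pi_!$ inverts the unit. By the triangle identity the counit is invertible on the image of $\pi_!$, and this image generates $D(\cC)$. Hence $\pi^*$ is fully faithful and $D(\cC)\simeq D(\cE)/\Loc(\cS)$. Passing to compact objects gives the claim \cite[Theorem 2.1]{Ne}.
\end{proof}

The only property of K-theory that we use beyond those of a finitary localizing invariant is the following one.

\begin{theo}[\cite{Ba}, \cite{AGH}, \cite{Sc}, \cite{Qu}]\label{heart}
Let $C$ be a small stable $\infty$-category with a bounded t-structure whose heart $\cH$ is noetherian. Then $\K(\cH)\to\K(C)$ is an equivalence, and both spectra are connective. If all objects of $\cH$ have finite length, then the inclusion of the semisimple objects into $\cH$ induces an equivalence on K-theory.
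\end{theo}

We need it in a well-known special case (cf.\ \cite{BuL}).

\begin{coro}\label{simple}
Let $C\in\Cat_\Z$ be generated as a thick subcategory by an object $x$. Assume that $H_i\End(x)=0$ for $i>0$ and that $H_0\End(x)$ is a field $F$. Then the functor from finite-dimensional $F$-vector spaces to $C$ that sends $F$ to $x$ induces an equivalence $\K(F)\simeq\K(C)$.
\end{coro}
\begin{proof}
Let $\cH$ consist of the finite iterated extensions of copies of $x$. We claim that a non-zero map $f:x\to y$ with $y\in\cH$ has its cone in $\cH$. Choose a triangle $y'\to y\to x$ with $y'$ a shorter extension. If the composite $x\to y\to x$ is non-zero, then it is invertible and the cone of $f$ is $y'$. Otherwise $f$ lifts to $y'$, and the claim follows by induction.

Let $*$ denote the operation of taking extensions. By the claim $\cH*\{x[1]\}\subset\cH[1]*\cH$, so $\cH*\cH[1]\subset\cH[1]*\cH$ by associativity. There are no non-zero maps from $\cH$ to $\cH[-i]$ for $i>0$. By \cite[1.3.13--1.3.14]{BBD}, $\cH$ is the heart of a bounded t-structure on the stable subcategory that it generates. This subcategory is idempotent complete \cite{LC}, so it is all of $C$. The claim also shows that $x$ is simple in $\cH$. Now Theorem \ref{heart} applies.
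\end{proof}

\section{Killing negative homology}\label{s3}

A complex $M$ of abelian groups has \emph{Tor-amplitude $\le n$} if $H_i(M\otimes^LA)=0$ for all $i>n$ and all abelian groups $A$. This condition is stable under extensions, direct summands and filtered colimits, and the bounds add under derived tensor products. Tensoring with a complex of torsion-free groups computes the derived tensor product.

\begin{defi}
A dg category is \emph{non-positive} if its morphism complexes consist of torsion-free groups and have Tor-amplitude $\le0$.
\end{defi}

The connective part of the next lemma is a special case of the main theorem of Burklund and Levy \cite{BuL}. We need the negative K-groups as well.

\begin{lem}\label{coconn}
Let $N$ be a dg ring such that the cone of the unit $\Z\to N$ has Tor-amplitude $\le-1$. Then $\K(\Z)\to\K(N)$ is an equivalence.
\end{lem}
\begin{proof}
For a prime $p$ let $N/p\in\Perf(N)$ be the cone of multiplication by $p$. These objects are orthogonal to each other. The cone of $N\to N\otimes\Q$ is $N\otimes^L\Q/\Z$, so Lemma \ref{loc} gives a cofiber sequence
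$$\bigoplus_p\K(\thick(N/p))\to\K(N)\to\K(N\otimes\Q).$$
It receives a map from the same sequence for $\Z$. As a complex, $\End(N/p)$ is $N\otimes^L(\Fp\oplus\Fp[-1])$. By the assumption it has no positive homology and its $H_0$ is $\Fp$. Similarly $N\otimes\Q$ has no positive homology and its $H_0$ is $\Q$. By Corollary \ref{simple} the map of cofiber sequences is an equivalence on the outer terms, and hence on the middle one.
\end{proof}

Let $\xi\in\cC(s,r)$ be a cycle of degree $m$ in a dg category $\cC$. We denote by $\cC\langle y\rangle$ the dg category obtained by freely adjoining a morphism $y:s\to r$ of degree $m+1$ with $dy=\xi$. We say that it is obtained by \emph{attaching a cell along $\xi$}.

\begin{pr}\label{cells}
Let $\cC$ be non-positive, and let $\cC'$ be obtained from $\cC$ by attaching cells along a set of cycles of negative degrees. Then $\cC'$ is non-positive and $\K(\cC)\to\K(\cC')$ is an equivalence.
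\end{pr}
\begin{proof}
By induction and passage to filtered colimits it suffices to treat one cell. So let $\cC'=\cC\langle y\rangle$ as above, with $m\le-1$. If $1_s=0$ then $\cC'=\cC$. We may therefore assume that $1_s\ne0$, and then $\Z\cdot1_s\subset\cC(s,s)$ is infinite cyclic.

\emph{Step 1. The word filtration.} For $j\ge1$ and $v\in\cC$ put
$$W_j(v)=\cC(r,v)\otimes\big(\Z y\otimes\cC(r,s)\big)^{\otimes(j-1)}\otimes\Z y,$$
where $\Z y$ is placed in degree $m+1\le 0$ and has zero differential. As a graded group,
$$\cC'(u,v)=\cC(u,v)\oplus\bigoplus_{j\ge1}W_j(v)\otimes\cC(u,s).$$
The words with at most $j$ letters $y$ span a subcomplex $\cC'_{\le j}(u,v)$. The successive quotients are the displayed tensor products of complexes. They are torsion-free and have Tor-amplitude $\le0$. So $\cC'$ is non-positive.

\emph{Step 2. An auxiliary category.} Let $\cE$ be the dg category that contains $\cC$ as a full subcategory and has one more object $w$, with
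$$\cE(w,w)=\Z,\qquad\cE(v,w)=0,\qquad\cE(w,v)=\cC(s,v)\oplus\cC(r,v)y\subset\cC'(s,v)$$
for $v\in\cC$. The differential and the composition are those of $\cC'$. There is an evident dg functor $\pi:\cE\to\cC'$ with $\pi(w)=s$. The element $1_s\in\cE(w,s)$ defines an injection $h_w\to h_s$. Its cokernel $c=h_s/h_w$ is perfect, and $\pi_!c=0$. We claim that
\begin{equation}\label{cellseq}
\thick(c)\to\Perf(\cE)\to\Perf(\cC')
\end{equation}
is exact.

Fix $v\in\cC$. The module $M=\pi^*h_v$ is the union of the dg submodules $M_j$, $j\ge0$, given by
$$M_j(u)=\cC'_{\le j}(u,v)\quad(u\in\cC),\qquad M_j(w)=\cC'_{\le j}(s,v)+\cC'_{\le j}(r,v)y.$$
We have $M_0=h_v$. For $j\ge1$ composition defines a map of dg modules
$$W_j(v)\otimes h_s\to M_j/M_{j-1},$$
which is an isomorphism at every $u\in\cC$. At $w$ we have $M_j(w)=\cC'_{\le j}(s,v)\oplus W_{j+1}(v)$ as a graded group. So there the map is the projection
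$$\big(W_j(v)\otimes\cC(s,s)\big)\oplus W_{j+1}(v)\to\frac{W_j(v)\otimes\cC(s,s)}{W_j(v)\otimes1_s}\oplus W_{j+1}(v).$$
Hence the map is surjective with kernel $W_j(v)\otimes h_w$, and $M_j/M_{j-1}\cong W_j(v)\otimes c$. Since $W_j(v)$ is torsion-free, this module lies in $\Loc(c)$. Thus the cone of $h_v\to\pi^*h_v$ lies in $\Loc(c)$. The same then holds for the composite $h_w\to h_s\to\pi^*h_s$. Lemma \ref{loc} proves the claim.

\emph{Step 3. The kernel.} The complex $\End(c)$ is the fiber of $\Hom(h_s,c)\to\Hom(h_w,c)$, that is, of the map
$$\cC(s,s)\to\big(\cC(s,s)\oplus\cC(r,s)y\big)/\Z\cdot1_s.$$
The kernel of this map is $\Z\cdot1_s$, which corresponds to the identity of $c$. Its cokernel is $\cC(r,s)[m+1]$. So the cone of the unit $\Z\to\End(c)$ is $\cC(r,s)[m]$, which has Tor-amplitude $\le-1$. By Lemma \ref{coconn} the object $c$ induces an equivalence $\K(\Z)\to\K(\thick(c))$.

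\emph{Step 4. Conclusion.} By Lemma \ref{directed} we have $\K(\cE)\simeq\K(\Z)\oplus\K(\cC)$, where the first summand is given by $h_w$. Since $c$ is the cone of $h_w\to h_s$, additivity shows that the first component of
$$\K(\Z)\simeq\K(\thick(c))\to\K(\cE)\simeq\K(\Z)\oplus\K(\cC)$$
is $-\mathrm{id}$. Therefore $\K(\cC)$ maps by an equivalence to the cofiber of $\K(\thick(c))\to\K(\cE)$. By \eqref{cellseq} this cofiber is $\K(\cC')$.
\end{proof}

\begin{rema}
Describing a free construction as a localization of a triangular category is an established method, which goes back to Waldhausen's work on generalized free products \cite{Wal}. For ring spectra it was developed by Land and Tamme \cite{LT}. What matters for us is that Proposition \ref{cells} asks for no regularity or coherence of $\cC$. Those conditions are destroyed by crossed products, whereas non-positivity is not.
\end{rema}

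\begin{coro}\label{discrete}
For every non-positive $G$-graded dg category $\cN$ there is an ordinary $G$-graded category $\cP$ such that $\K_\cN\simeq\K_\cP$.
\end{coro}
\begin{proof}
Put $\cN_0=\cN$. Let $\cN_{i+1}$ be obtained from $\cN_i$ by attaching a cell $y_\xi$ along every non-zero homogeneous cycle $\xi$ of negative degree. We give $y_\xi$ the $G$-degree of $\xi$. By Proposition \ref{cells} all the $\cN_i$ are non-positive. So are the $\cN_i\#T$, because their morphism complexes are direct summands of those of $\cN_i$.

A cycle $\xi:s\to r$ of $G$-degree $g$ determines a cycle $(s,t)\to(r,gt)$ in $\cN_i\#T$ for each $t\in T$. A word of homogeneous morphisms has exactly one such lift once its starting point $t$ is chosen. Hence $\cN_{i+1}\#T$ is obtained from $\cN_i\#T$ by attaching cells along all these cycles. By Proposition \ref{cells} the natural transformation $\K_{\cN_i}\to\K_{\cN_{i+1}}$ is an equivalence. Thus $\K_\cN\simeq\K_{\cN_\infty}$, where $\cN_\infty=\bigcup_i\cN_i$.

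The morphism complexes of $\cN_\infty$ have no positive homology since $\cN_\infty$ is non-positive, and no negative homology by construction. So the graded dg functors
$$\cN_\infty\leftarrow\tau_{\ge0}\cN_\infty\to H_0(\cN_\infty)$$
are quasi-equivalences, and we take $\cP=H_0(\cN_\infty)$.
\end{proof}

In the terminology of \cite{Bo}, the objects of $\cN_\infty\#T$ generate the heart of a bounded weight structure on $\Perf(\cN_\infty\#T)$. The last step of the proof says that its weight complex functor is an equivalence.

\section{The realization theorem}\label{s4}

We now reduce arbitrary dg categories to non-positive ones. The tool is the Rees category of a filtration. A resolution of the same kind is used for a different purpose in \cite{Ef}. Here the filtration is chosen so that it dominates the homological degree.

\begin{pr}\label{rees}
For every $G$-graded dg category $\cA$ there is a non-positive $G$-graded dg category $\cN$ such that $\Sigma^{-1}\K_\cA$ is a retract of $\K_\cN$.
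\end{pr}
\begin{proof}
\emph{Step 1. Two replacements.} First replace $\cA$ by the $G$-graded dg category spanned by the formal sums $x\oplus x[1]$, $x\in\cA$. This does not change $\K_\cA$. Now every representable module in $\Perf(\cA\#G)$ has the form $z\oplus z[1]$.

Next we choose a semi-free resolution with the same objects. Let $\cA^{(0)}$ have the identities as a basis, and map it to $\cA$. Given $\cA^{(i)}\to\cA$, consider all pairs consisting of a cycle $\zeta$ of $\cA^{(i)}$ and a morphism $f$ of $\cA$, homogeneous of the same $G$-degree, such that $df$ is the image of $\zeta$. We obtain $\cA^{(i+1)}$ by freely adjoining for each pair an arrow $q$ with $dq=\zeta$, which has the degree and the $G$-degree of $f$ and maps to $f$. The functor $\bigcup_i\cA^{(i)}\to\cA$ is a graded quasi-equivalence, and we replace $\cA$ by its source. Then the morphism groups of $\cA$ are free on the paths formed by the arrows $q$.

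\emph{Step 2. The filtration.} We assign an integer $\ell(q)$ to each arrow, by induction on the stage at which it was adjoined, and extend $\ell$ additively to paths. We require that $\ell(q)\ge1$, that $\ell(q)$ is at least the homological degree of $q$, and that $\ell(q)\ge\ell(\gamma)$ for each of the finitely many paths $\gamma$ that occur in $dq$.

Let $F_j(x,y)\subset\cA(x,y)$ be spanned by the paths with $\ell\le j$. This is an exhaustive multiplicative filtration by $G$-graded subcomplexes. We have $F_j=0$ for $j<0$, and $F_0$ is spanned by the identities. The quotient $\gr_j=F_j/F_{j-1}$ is a complex of free abelian groups concentrated in degrees $\le j$. So it has Tor-amplitude $\le j$.

\emph{Step 3. The Rees category.} Let $\cB$ be the $G$-graded dg category with objects $x_n$, where $x\in\cA$ and $n\in\Z$, and with
$$\cB(x_n,y_m)=F_{m-n}(x,y).$$
Forgetting the index is a graded dg functor $\pi:\cB\to\cA$. The identity of $x$ defines a closed morphism $x_n\to x_{n+1}$ of $G$-degree $e$. Let $c_{x,n}$ be its cone, and let $\cN$ be the $G$-graded dg category spanned by the objects $c_{x,n}[-n]$.

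Let $T$ be a $G$-set. The restriction of $h_{(y,t)}$ along $\cB\#T\to\cA\#T$ is the increasing union of the modules $h_{(y_m,t)}$, $m\in\Z$. The successive quotients in this union are the cones $(c_{y,m},t)$, and induction annihilates them. By Lemma \ref{loc} the sequence
$$\Perf(\cN\#T)\to\Perf(\cB\#T)\to\Perf(\cA\#T)$$
is exact. It is natural in $T$, so we get a cofiber sequence of functors
\begin{equation}\label{reesseq}
\K_\cN\to\K_\cB\to\K_\cA.
\end{equation}

\emph{Step 4. The category $\cN$ is non-positive.} Its morphism complexes consist of free abelian groups. Put $j=m-n$. The complex of morphisms from $c_{x,n}$ to $y_m$ is the fiber of the inclusion $F_{j-1}(x,y)\to F_j(x,y)$, so it is quasi-isomorphic to $\gr_j(x,y)[-1]$. Hence there is a cofiber sequence
$$\gr_{j+1}(x,y)[-1]\to\Hom(c_{x,n},c_{y,m})\to\gr_j(x,y).$$
Both outer terms have Tor-amplitude $\le j$. Therefore
$$\Hom(c_{x,n}[-n],c_{y,m}[-m])=\Hom(c_{x,n},c_{y,m})[-j]$$
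has Tor-amplitude $\le0$.

\emph{Step 5. The second map in \eqref{reesseq} is null.} Let $\cB_0\subset\cB$ be the subcategory spanned by the identities, and put $V=\K(\cB_0)=\bigoplus_{x,n}\K(\Z)$. By Lemma \ref{directed} the map $\K_{\cB_0}\to\K_\cB$ is an equivalence. The category $\cB_0\#T$ is a disjoint union of copies of $\cB_0$ indexed by $T$. So $\K_\cB$ is the functor $T\mapsto T_+\otimes V$.

The set $T$ is the set of $G$-maps $G/e\to T$. By the Yoneda lemma a natural transformation $\K_\cB\to\K_\cA$ is therefore the same as a map of spectra $V\to\K(\cA\#G)$. On each summand $\K(\Z)$ of $V$ our map is induced by a representable module. This module has the form $z\oplus z[1]$ by Step 1, so the map is null by additivity. It follows that $\K_\cN\simeq\K_\cB\oplus\Sigma^{-1}\K_\cA$.
\end{proof}

Shifts in the other direction are provided by the classical cone and suspension of rings \cite{Wag}. We give the construction for an arbitrary functor, since this generality is needed in section \ref{s5}. For cofibers of general stable $\infty$-categories see \cite{RSW}.

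\begin{lem}\label{cone}
For every graded dg functor $f:\cX\to\cY$ between $G$-graded dg categories there is a $G$-graded dg category $\Cone(f)$, containing $\cY$ as a full subcategory, and a cofiber sequence
$$\K_\cX\to\K_\cY\to\K_{\Cone(f)}.$$
\end{lem}
\begin{proof}
Let $\Gamma$ be the ring of integer $\mathbb{N}\times\mathbb{N}$-matrices with finitely many non-zero entries in each row and each column. Let $M_\infty\subset\Gamma$ be the ideal of finite matrices, let $\overline\Gamma=\Gamma/M_\infty$, and let $\varepsilon\in\Gamma$ be the first diagonal matrix unit. The group $\overline\Gamma$ is torsion-free, $\varepsilon\Gamma\varepsilon=\Z$, and $M_\infty$ is a countable direct sum of copies of $\varepsilon\Gamma$ as a right $\Gamma$-module. There is a $\Gamma$-bimodule $P$, free of rank one on the right, such that $\Gamma\oplus P\cong P$ \cite{Wag}. By the Eilenberg swindle $\K(\cC\otimes\Gamma)=0$ for every dg category $\cC$.

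The objects of $\Cone(f)$ are those of $\cY$ together with those of $\cX$. For $y,y'\in\cY$ and $x,x'\in\cX$ the morphism complexes are
\begin{align*}
y\to y'&:\ \cY(y,y'),\\
x\to y&:\ \cY(fx,y)\otimes\varepsilon\Gamma,\\
y\to x&:\ \cY(y,fx)\otimes\Gamma\varepsilon,\\
x\to x'&:\ \big(\cY(fx,fx')\otimes\Gamma\big)\times_{\cY(fx,fx')\otimes\overline\Gamma}\big(\cX(x,x')\otimes\overline\Gamma\big).
\end{align*}
The second projection is a graded dg functor $\pi:\Cone(f)\to\cX\otimes\overline\Gamma$ that sends $\cY$ to zero. For $x\in\cX$ the map $h_x\to\pi^*h_x$ is surjective, and its kernel is a countable direct sum of copies of $h_{fx}$. The construction commutes with $-\#T$. So Lemma \ref{loc} gives a cofiber sequence
$$\K_\cY\to\K_{\Cone(f)}\to\K_{\cX\otimes\overline\Gamma}.$$
It receives a map from the same sequence for $\mathrm{id}_\cX$, and this map is the identity on the third terms. Hence $\K_{\Cone(f)}$ is the pushout of $\K_\cY\leftarrow\K_\cX\to\K_{\Cone(\mathrm{id}_\cX)}$. Finally, $\Cone(\mathrm{id}_\cX)$ is obtained from $\cX\otimes\Gamma$ by adjoining retracts, so $\K_{\Cone(\mathrm{id}_\cX)}=0$.
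\end{proof}

It remains to pass from categories to rings.

\begin{lem}\label{ring}
For every ordinary $G$-graded category $\cP$ there is a unital ring $R$ with $G$-action such that $\K_\cP$ is a retract of $\K_{R\rtimes G}$.
\end{lem}
\begin{proof}
By Remark \ref{actions}(3) we may assume that $\cP=\cC\rtimes G$ for an ordinary category $\cC$ with $G$-action. Let $J=\bigoplus_{u,v}\cC(u,v)$, where the product of non-composable morphisms is zero, and let $R=\Z\oplus J$ be its unitalization. The group $G$ acts on $R$ by ring automorphisms.

Let $\cR$ have the objects of $\cC$ and one more object $*$, fixed by $G$. Put $\cR(u,v)=1_vR1_u$, where $1_*$ is the unit of $R$. Then $\cC$ is a full subcategory of $\cR$. Every object of $\cR$ is a retract of $*$, so $\K_{\cR\rtimes G}\simeq\K_{R\rtimes G}$. The augmentation $R\to\Z$ gives an equivariant functor $\cR\to\Z$ that sends $\cC$ to zero. Let $\pi:(\cR\rtimes G)\#T\to\Z[G]\#T$ be the induced functor. The map $h_{(*,t)}\to\pi^*h_{(*,t)}$ is surjective. Since $J=\bigoplus_{u\in\cC}1_uR$, its kernel is $\bigoplus_{u\in\cC}h_{(u,t)}$. By Lemma \ref{loc} there is a cofiber sequence
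$$\K_{\cC\rtimes G}\to\K_{R\rtimes G}\to\K_{\Z[G]},$$
and the unit $\Z\to R$ splits it.
\end{proof}

\begin{theo}[The realization theorem]\label{real}
For every $G$-graded dg category $\cA$ and every $j\in\Z$ there is a unital ring $R$ with $G$-action such that $\Sigma^j\K_\cA$ is a retract of $\K_{R\rtimes G}$ as a functor from $\Or(G)$ to spectra.
\end{theo}
\begin{proof}
There is a $G$-graded dg category $\cA'$ such that $\Sigma^{j+1}\K_\cA$ is a retract of $\K_{\cA'}$. For $j+1\ge0$ this follows by iterating Lemma \ref{cone} with $\cY=0$, and for $j+1<0$ by iterating Proposition \ref{rees}. By Proposition \ref{rees} applied to $\cA'$, the functor $\Sigma^j\K_\cA$ is a retract of $\K_\cN$ for a non-positive $\cN$. We conclude by Corollary \ref{discrete} and Lemma \ref{ring}.
\end{proof}

\begin{rema}
1. By Remark \ref{actions}(2) the theorem covers every object of $\Cat_\Z$ with a homotopy coherent action of $G$.

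2. The theorem is false for general localizing invariants, already for the trivial group. Indeed, by \cite{Ef} the motive of $D^b(\Q[x]/x^2)$ is not a retract of the motive of a ring. The only step of our proof that is specific to K-theory is Lemma \ref{coconn}.
\end{rema}

\section{The Farrell--Jones conjecture with dg coefficients}\label{s5}

Injectivity and surjectivity pass to retracts. So we can treat them separately, and for any map of $G$-spaces.

\begin{coro}\label{onedeg}
Let $X\to Y$ be a map of $G$-CW-complexes and let $n\in\Z$. Assume that $\pi_n\K_{R\rtimes G}(X)\to\pi_n\K_{R\rtimes G}(Y)$ is surjective (resp.\ injective) for every ring $R$ with $G$-action. Then $\pi_i\K_\cA(X)\to\pi_i\K_\cA(Y)$ is surjective (resp.\ injective) for every $G$-graded dg category $\cA$ and every $i\in\Z$. The same holds with all the groups tensored with $\Q$.
\end{coro}
\begin{proof}
Apply Theorem \ref{real} with $j=n-i$. It shows that the second homomorphism is a retract of the first one for a suitable $R$.
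\end{proof}

For example, let $\cF$ be the family of finite subgroups. Injectivity of the $\cF$-assembly map is the K-theoretic analogue of the Novikov conjecture. If it holds on $\K_0$ for all rings with $G$-action, then it holds in all degrees for all dg categories with $G$-action.

To get from surjectivity to bijectivity, we realize the cofiber of the assembly map as the K-theory of another graded category. The same device is familiar from the approach of Meyer and Nest to the Baum--Connes conjecture \cite{MN}.

\begin{lem}\label{obstr}
Let $\cF$ be a family of subgroups and $\cA$ a $G$-graded dg category. There is a $G$-graded dg category $\cA_\infty$ such that $\K_{\cA_\infty}(E_\cF G)=0$ and $\K_{\cA_\infty}(\pt)$ is the cofiber of the $\cF$-assembly map of $\K_\cA$.
\end{lem}
\begin{proof}
Write $\Phi(\cA)$ for this cofiber, and put $I=\coprod_{H\in\cF}G/H$. Define
$$\cA_0=\cA,\qquad\cA_{i+1}=\Cone(\cA_i\#I\to\cA_i),\qquad\cA_\infty=\bigcup_i\cA_i.$$
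We have $\K_{\cA_i\#I}(X)\simeq\K_{\cA_i}(I\times X)$ for every $G$-space $X$, because both sides preserve colimits and they agree on orbits. The projection $I\times E_\cF G\to I$ is a $G$-homotopy equivalence. Hence $\Phi(\cA_i\#I)=0$, and Lemma \ref{cone} gives $\Phi(\cA)\simeq\Phi(\cA_\infty)$.

For $H\in\cF$ the projection $I\times G/H\to G/H$ has an equivariant section. So $\K_{\cA_i\#I}(G/H)\to\K_{\cA_i}(G/H)$ is split surjective, and $\K_{\cA_i}(G/H)\to\K_{\cA_{i+1}}(G/H)$ is null. Therefore $\K_{\cA_\infty}(G/H)=0$ for all $H\in\cF$. It follows that $\K_{\cA_\infty}(E_\cF G)=0$ and $\Phi(\cA_\infty)\simeq\K_{\cA_\infty}(\pt)$.
\end{proof}

To pass from K-theory to other invariants we use the universal finitary localizing invariant $U:\Cat_k\to\Mot_k$. It is symmetric monoidal, and its image generates $\Mot_k$ as a localizing subcategory. Every finitary localizing invariant is the composite of $U$ with a colimit-preserving functor. The unit $\mathbf 1$ is compact, and the mapping spectrum $\Hom(\mathbf 1,U(C))$ is $\K(C)$ (see \cite{CT}, \cite{BGT}, \cite{Ef}).

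The main theorem of \cite{Ef} says that $\Mot_k$ is rigid in the sense of Gaitsgory and Rozenblyum. A rigid category is self-dual with respect to the pairing $\Hom(\mathbf 1,-\otimes-)$ \cite[Chapter 1, \S9]{GR}. In particular,
\begin{equation}\label{rigid}
\text{if }\Hom(\mathbf 1,M\otimes U(D))=0\text{ for all }D\in\Cat_k,\text{ then }M=0.
\end{equation}
This is needed only for the last condition of the following theorem.

\begin{theo}\label{main}
Let $G$ be a group and $\cF$ a family of subgroups. The following conditions are equivalent.
\begin{enumerate}
\item There is an integer $n$ such that for every ring $R$ with $G$-action the $\cF$-assembly map
$$\pi_n\K_{R\rtimes G}(E_\cF G)\to\K_n(R\rtimes G)$$
is surjective.
\item The $\cF$-assembly map of $\K_{\cC\rtimes G}$ is an equivalence for every additive category $\cC$ with $G$-action.
\item The $\cF$-assembly map of $\K\circ\, C_G$ is an equivalence for every $C:BG\to\Cat_\Z$.
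\item For every commutative ring $k$, every finitary localizing invariant $E$ on $\Cat_k$ and every $C:BG\to\Cat_k$, the $\cF$-assembly map of $E\circ C_G$ is an equivalence.
\end{enumerate}
\end{theo}
\begin{proof}
By Remark \ref{actions} each of the conditions (4), (3), (2) contains the preceding one as a special case.

Assume (1), and let $\cA$ be a $G$-graded dg category. Take $\cA_\infty$ as in Lemma \ref{obstr}. By Corollary \ref{onedeg} the assembly map of $\K_{\cA_\infty}$ is surjective on all homotopy groups. Its source is zero, so its target is zero too. This target is the cofiber of the assembly map of $\K_\cA$. By Remark \ref{actions}(2) we obtain (3).

Assume (3). Here we use self-duality in the same way as \cite[Proposition 6.3]{Ef}. Let $C:BG\to\Cat_k$, and let $M\in\Mot_k$ be the cofiber of the assembly map of $U\circ C_G$. For $D\in\Cat_k$ the functors $-\otimes_kD$, $-\otimes U(D)$ and $\Hom(\mathbf 1,-)$ preserve colimits, and so does the forgetful functor $\Cat_k\to\Cat_\Z$. Hence $\Hom(\mathbf 1,M\otimes U(D))$ is the cofiber of the assembly map of $\K\circ\,(C\otimes_kD)_G$. It vanishes by (3). So $M=0$ by \eqref{rigid}, and (4) follows from the universal property of $U$.
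\end{proof}

For $\cF=\mathcal{VC}$, condition (2) is the K-theoretic Farrell--Jones conjecture with coefficients. Taking $n=0$ we see that any failure of it is visible on projective modules.

\begin{coro}
Suppose that the $\mathcal{VC}$-assembly map fails to be an equivalence for some dg category with $G$-action and some finitary localizing invariant. Then there are a ring $R$ with $G$-action and a finitely generated projective $R\rtimes G$-module whose class in $\K_0(R\rtimes G)$ is not in the image of the $\mathcal{VC}$-assembly map.
\end{coro}

\begin{rema}
1. The implication (1)$\Rightarrow$(2) is a statement about ordinary rings and additive categories. For instance, it shows that the conjecture for CAT(0)-groups in all degrees \cite{We} is a consequence of the result of \cite{BL} in degree zero.

2. The action of $G$ on the ring of Theorem \ref{real} is non-trivial even if we start with a trivial action. So we make no claim about groups for which the conjecture is known only for untwisted group rings. Also, condition (4) concerns localizing invariants only, and we make no claim about the wider class of functors considered in \cite{BT}.
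\end{rema}

The regularity of $\Z$ is essential in Lemma \ref{coconn}, and we do not know what should replace this lemma over the sphere spectrum.

\begin{question}\label{sphere}
Do the conditions of Theorem \ref{main} imply that the $\cF$-assembly map in K-theory is an equivalence for every stable $\infty$-category with $G$-action, not necessarily $\Z$-linear?
\end{question}

\end{document}
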